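\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\dtv}{d_{\rm TV}}
\newcommand{\ii}{\mathrm i}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}

\title{Real time PCR down to the last molecule:\\ how accurate is the limit law?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Michaelis--Menten branching model of PCR, with a large constant $K$ and initial efficiency $v$, the concentration after $\log_{1+v}K$ cycles is known to converge in distribution to a function $H(W)$ of a branching process limit. Does this law also describe the exact number of molecules?

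For $v<1$ we show that it does, with a total variation error asymptotic to an explicit multiple of $K^{-1}\log K$. This follows from an expansion which is uniform in the initial copy number $z$ and the cycle number $n$. After a natural recentring, the error has exact order $\min(1,nz/K)$ throughout the observable phase, for all $z$ up to a small multiple of $K$. Consequently, even perfect counting reveals asymptotically no more about a fixed $z$ than $W$ does. For $v=1$ the count has a Gaussian approximation in total variation, and neighbouring copy numbers can be told apart if and only if $z=o(\sqrt{K/\log K})$.
\end{abstract}

\section{Introduction}

In the PCR model of Jagers and Klebaner \cite{JK}, each of the $i$ molecules present in a cycle is copied with probability $vK/(K+i)$. Here $v\in(0,1]$ is the initial efficiency and $K$ is the Michaelis--Menten constant. Put $b=1+v$. Chigansky, Jagers and Klebaner \cite{CJK18} proved that, from a fixed initial number, the molecule count after $\log_bK$ cycles, divided by $K$, converges in distribution to $H(W)$. The variable $W$ comes from the early branching phase and the function $H$ from the later saturation. When $v<1$, $W$ is random, and they describe the initial number as lying behind a ``veil of uncertainty''.

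This theorem was extended to other offspring laws in \cite{CJK19} and to several types in \cite{CKMS}. The best rate we know of is due to Bauman, Chigansky and Klebaner \cite{BCK}. For a class of models containing this one, they obtain the error $O_\P(K^{-1/2}\log K)$ under a natural coupling. That locates the count to within about $\sqrt K\log K$ molecules and says nothing about its law on finer scales. Total variation does see such scales. For continuous time processes, Barbour, Hamza, Kaspi and Klebaner \cite{BHKK} give a branching approximation in this metric up to sizes $K^a$ with $a<2/3$, which are still far below the detection level.

Here we approximate the count in total variation during the whole reaction. At cycle $\log_bK$ the error in law turns out to be of exact order $K^{-1}\log K$, and we find its leading term. The initial number and the number of cycles may vary freely with $K$. Unlike weak convergence, such a result excludes the possibility that the last digits of the count carry further information about the initial number.

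Two ideas are borrowed. That of following an $H$-transformed Galton--Watson process from the first cycle is from \cite{BCK}; we apply it to probability mass functions instead of paths. The Fourier estimates for that process follow the classical approach to its local limit theorem, cf.\ \cite{AN,DS}. Our results concern laws in the PCR model, and make no claim about the particular coupling, or the other offspring laws, of \cite{BCK}.

\section{Mathematical setup}

Let $Z_0=z\ge1$ and, given $Z_{n-1}=i$, let $Z_n-i$ be binomial with parameters $i$ and $vK/(K+i)$. Write $P(i,j)$ for the transition probabilities and $X_n=Z_n/K$. Given $X_{n-1}=x$, the variable $X_n$ has mean $f(x)$ and variance $V(x)/K$, where
\[
f(x)=x+\frac{vx}{1+x},\qquad V(x)=\frac{vx}{1+x}\Big(1-\frac v{1+x}\Big).
\]
Let $f_n$ be the $n$-th iterate of $f$. By \cite[Section 3]{CJK18}, the limit $H(x)=\lim f_n(x/b^n)$ exists, is strictly increasing and satisfies $H(bx)=f(H(x))$. Thus $G=H^{-1}$ satisfies $G(f(x))=bG(x)$.

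For $K=\infty$ the chain is a Galton--Watson process $Y_n$ with offspring generating function $h(s)=(1-v)s+vs^2$. Let $W(z)=\lim b^{-n}Y_n$, a sum of $z$ independent copies of $W=W(1)$. For $v<1$ denote its density by $\psi=\psi_z$. The main theorem of \cite{CJK18} states that, for fixed $z$ and along integer values of $\log_bK$,
\begin{equation}\label{old}
X_{\log_bK}\xrightarrow[K\to\infty]{D}H(W(z)).
\end{equation}

To compare a count with a continuous variable, take an independent $U$, uniform on $(0,1)$, and put $\tilde X_n=(Z_n-U)/K$. Nothing is lost, since $Z_n=\lceil K\tilde X_n\rceil$. Define
\[
K'=\frac z{G(z/K)},\qquad X_n^*=H\big(b^nW(z)/K'\big),\qquad d_n=\dtv(\tilde X_n,X_n^*),
\]
where $\dtv$ is the largest difference between the probabilities of a Borel set. For $z\le K$ we have $K'/K=1+O(z/K)$. The constant $K'$ is chosen so that replacing $W(z)$ by its mean turns $X_n^*$ into $f_n(z/K)$.

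\begin{theorem}\label{main}
Let $0<v<1$. There is a constant $C=C(v)$ such that, for all $K>0$, $z\ge1$ and $n\ge0$,
\[
d_n\le C\Big(b^{-n}+\frac{nz}K\Big).
\]
Conversely, for each $\rho>0$ there is $c=c(v,\rho)>0$ such that
\[
d_n\ge c\min\Big(1,\frac{nz}K\Big)\qquad\text{whenever } z\le cK\text{ and }zb^n\ge\rho K.
\]
\end{theorem}

In the latter range, where the reaction is observable, $b^{-n}\le z/(\rho K)$, so the two bounds match. To describe the error itself, put, for $y=G(x)$,
\[
\alpha(y)=\frac{G''(f(x))V(x)}{2by},\qquad
\beta(y)=\frac{G'(f(x))^2V(x)-v(1-v)y}{b^2y^2}.
\]
The limits at $y=0$ are
\begin{equation}\label{ab0}
\alpha_0=\frac{v(1-v)}{b^2},\qquad \beta_0=\frac{2v(1+v-v^2)}{b^3}.
\end{equation}
Let $A_n(w)=\sum_{k=0}^{n-1}\alpha(b^kw/K')$ and $B_n(w)=\sum_{k=0}^{n-1}\beta(b^kw/K')$, and set
\[
\Psi_n=\tfrac12\big(B_nw^2\psi\big)''-\big(A_nw\psi\big)'.
\]
We write $\|\cdot\|_1$ for the norm of $L^1(0,\infty)$.

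\begin{theorem}\label{expansion}
Let $0<v<1$, $z\le K$ and $n\ge1$. The density $\pi_n$ of $b^{-n}K'G(\tilde X_n)$ satisfies
\[
\big\|\pi_n-\psi-K^{-1}\Psi_n\big\|_1\le C\Big(b^{-n}+\frac zK+\Big(\frac{nz}K\Big)^2\Big),
\]
and $cnz\le\|\Psi_n\|_1\le Cnz$. The constants $c,C>0$ depend only on $v$.
\end{theorem}

In the setting of \eqref{old} this takes the following form.

\begin{corollary}\label{fixed}
Fix $v<1$ and $z$, and let $K\to\infty$ with $n=\log_bK+O(1)$. The function $\Theta=\frac12\beta_0(w^2\psi)'-\alpha_0w\psi$ is not constant, and
\[
\dtv\big(\tilde X_n,H(b^nW(z)/K)\big)=\frac{\|\Theta'\|_1}2\,\frac{\log_bK}K+O(1/K).
\]
Moreover, uniformly in $w>0$,
\[
\P\big(X_n\le H(b^nw/K)\big)=\P(W(z)\le w)+\Theta(w)\frac{\log_bK}K+O(1/K).
\]
\end{corollary}

\begin{remark}
Thus in \eqref{old} there is a coupling under which $Z_{\log_bK}=\lceil KH(W(z))\rceil$ exactly, except with probability $O(K^{-1}\log K)$.
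\end{remark}

For $v=1$ the variable $X_n^*$ is constant, so $d_n=1$ and a different approximation is needed. Let $\NN$ denote a standard normal variable.

\begin{theorem}\label{one}
Let $v=1$, $K/z\to\infty$ and $n\sim\log_2(K/z)$. Put $\ell=\log_2\min(\sqrt K,K/z)$. Then
\[
\dtv\Big(\tilde X_n,\;H\big(2^nG(z/K)\exp\{\NN\sqrt{\ell/(4K)}\}\big)\Big)\to0 .
\]
\end{theorem}

Below, $c$, $C$ and implied constants depend only on $v$ and on the orders of the derivatives and expansions involved, unless stated otherwise.

\section{The limit objects $G$ and $W$}

\subsection{Smoothness of $G$}

\begin{lemma}\label{G}
Let $0<v\le1$. The function $G$ is smooth and convex on $[0,\infty)$, and $G(x)=x+x^2/b+O(x^3)$ at zero. On $[1,\infty)$, $\log(G'/G)$ and each of its derivatives are bounded. The functions $\alpha,\beta$ are smooth on $[0,\infty)$ and satisfy \eqref{ab0}. For each $r\ge0$, $(y\partial_y)^r\alpha$ and $(y\partial_y)^r\beta$ are bounded. Finally, $\alpha\ge0$ and $\inf\beta>0$.
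\end{lemma}

\begin{proof}
Since $f$ is analytic with $f'(0)=b>1$, Koenigs' linearisation theorem \cite[\S8]{Milnor} shows that $H$ is analytic near zero, with $H'(0)=1$. By $H(x)=f_n(H(x/b^n))$, it is smooth and unbounded on $[0,\infty)$, with $H'>0$. It is concave, as a limit of concave functions. Expanding $G\circ f=bG$ at zero gives the coefficient $1/b$, and then \eqref{ab0} and the smoothness of $\alpha,\beta$.

The function $L=\log(G'/G)$ satisfies $L\circ f=L-\log f'$. For $x\ge1$ let $x_k$ be its $k$-th preimage under $f$, and choose $m$ with $x_m\in[1,f(1))$. Then
\[
L(x)=L(x_m)-\sum_{k=1}^m\log f'(x_k),\qquad x_k\ge1+(m-k)v/2 .
\]
On $[1,\infty)$, $\log f'$ and its derivatives are $O(x^{-2})$. So are the derivatives of $f^{-1}$ of order at least two, while $0<(f^{-1})'\le1$. Induction on $r\ge2$ gives $|\partial_x^rx_{k+1}|\le|\partial_x^rx_k|+Cx_k^{-2}$. Hence each derivative of $x_k$ is bounded uniformly in $k\le m$, which proves the claim on $L$. The bounds on $\alpha,\beta$ follow, because $by=G(f(x))$ and $y\partial_y=(G/G')\partial_x$. So does $\liminf_{y\to\infty}\beta(y)>0$. Convexity gives $\alpha\ge0$.

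It remains to show that $\beta(y)>0$ for $y>0$. For $G_0(x)=x+x^2/b$, the inequality $G_0\circ f\le bG_0$ reduces to $(b+x)/(1+x)\le b$. Hence $G_0(H(y))\le b^nG_0(H(y/b^n))\to y$, that is, $G_0\le G$. By convexity,
\[
G'(f(x))\ge\frac{G(x)}x\quad\text{and}\quad G'(f(x))\ge\frac{bG(x)}{f(x)}\ge\frac{bG_0(x)}{f(x)}=1+x .
\]
Multiplying these gives $G'(f(x))^2V(x)\ge yv(1-v/(1+x))>v(1-v)y$.
\end{proof}

In particular,
\[
\lambda(x)=\frac{x}{1+x}\,\frac{G'(x)}{G(x)}
\]
is smooth on $[0,\infty)$, bounded away from zero and infinity, and has bounded derivatives.

\subsection{Smoothness of the linear process}

From here through Section \ref{seccor}, $v<1$. Put
\[
\sigma_k=\sqrt z\,b^k,\qquad e_k(w)=\sigma_k^{-1}\big(1+|w-zb^k|/\sigma_k\big)^{-2},\qquad Dg(w)=b^{-1}g(w/b).
\]
Call a function $g$, which may depend on $k,z,K$, \emph{$k$-regular} if for all $r,m\ge0$
\[
|w^rg^{(r)}(w)|\le C_{r,m}\,z^{r/2}\sigma_k^{-1}\big(1+|w-zb^k|/\sigma_k\big)^{-m},\qquad w>0,
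\]
with constants independent of $k,z,K$. Then $Dg$ is $(k+1)$-regular with the same constants. Also $De_k=e_{k+1}$.

Fix an even $\chi\in C_c^\infty(-3\pi/2,3\pi/2)$ with $\sum_l\chi(s+2\pi l)=1$, so that $\chi=1$ on $[-\pi/2,\pi/2]$. The function
\[
g_k(w)=\frac1{2\pi}\int\chi(s)\,\E e^{\ii sY_k}\,e^{-\ii sw}\,ds
\]
is real and smooth, and $g_k(j)=\P(Y_k=j)$ at the integers.

\begin{lemma}\label{GW}
There is $\eta>0$ such that, for $k\ge1$, the functions $g_k$, $D^k\psi$ and $b^{\eta k}(g_k-D^k\psi)$ are $k$-regular. Moreover, $\|g_k-D^k\psi\|_1+\|g_k'\|_1\le Cb^{-k}$.
\end{lemma}

\begin{proof}
For one ancestor let $W_k=b^{-k}Y_k$ and $W_\infty=W$, with characteristic functions $\phi_k$. At the argument $t/\sigma_k$, the Fourier transforms of $g_k$ and $D^k\psi$ are
\[
\Phi_k(t)=\chi(t/\sigma_k)\phi_k(t/\sqrt z)^z,\qquad \Phi_\infty(t)=\phi_\infty(t/\sqrt z)^z .
\]
Let $\Phi_k^\circ(t)=e^{-\ii t\sqrt z}\Phi_k(t)$ be the centred versions.

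The martingale $W_k$ is bounded in every $L^p$, and $\E(W-W_k)^4\le Cb^{-2k}$. In a Taylor expansion about $W_k$ the linear term has mean zero, so $|(\phi_k-\phi_\infty)^{(r)}|\le Cb^{-k}$ on bounded sets. Further,
\[
|\phi_k(s)|\le e^{-cs^2},\qquad |s|\le3\pi b/2,\quad 1\le k\le\infty .
\]
Near zero this holds because the variances are bounded below. Away from zero, each $Y_k$ has span one, $\phi_k\to\phi_\infty$ uniformly, and $|\phi_\infty(s)|<1$. Indeed, $|\phi_\infty(s)|=1$ and $\phi_\infty(s)=h(\phi_\infty(s/b))$ would force $|\phi_\infty(s/b^l)|=1$ for all $l$.

The functions $e^{-\ii s}\phi_k(s)$ all have value one and derivative zero at the origin. Differentiating their $z$-th powers therefore gives
\begin{equation}\label{low}
|\partial^r\Phi_k^\circ(t)|+b^k|\partial^r(\Phi_k^\circ-\Phi_\infty^\circ)(t)|\le Ce^{-ct^2},\qquad |t|\le\tfrac32\sqrt z .
\end{equation}

Define $\gamma$ by $b^{-\gamma}=1-v$. Since $(1-v)b<1$, we have $\gamma>1$. On a closed disc of radius less than one, the iterates $h_l$ are $O((1-v)^l)=O(b^{-\gamma l})$, and by Cauchy's estimates so are their derivatives. For $1\le|s|\le3\pi b^k/2$ choose $0\le l<k$ with $1\le|s|b^{-l}\le3\pi b/2$. From $\phi_k(s)=h_l(\phi_{k-l}(s/b^l))$ we get
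\[
|\phi_k(s)|\le e^{-c},\qquad|\phi_k^{(r)}(s)|\le C|s|^{-\gamma-r},\qquad
|(\phi_k-\phi_\infty)^{(r)}(s)|\le Cb^{-k}|s|^{1-\gamma-r}.
\]
The first two bounds include $k=\infty$. Hence, for $|t|\ge\sqrt z$,
\begin{equation}\label{high}
|\Phi_k^{(r)}(t)|\le \frac{Ce^{-cz}}{|t|^{\gamma+r}},\qquad
|(\Phi_k-\Phi_\infty)^{(r)}(t)|\le \frac{Ce^{-cz}\min(1,b^{-k}|t|)}{|t|^{\gamma+r}}.
\end{equation}
For $|t|\ge\sigma_k$, where the cutoff acts, the second bound follows from the first.

Put $\xi=(w-zb^k)/\sigma_k$. Up to a factor of modulus one, the Fourier transform in $\xi$ of $\sigma_k\xi^mw^rg_k^{(r)}(w)$ is
\[
\partial^m(\partial+\ii\sqrt z)^r(t^r\Phi_k^\circ)=\partial^m\big[e^{-\ii t\sqrt z}\partial^r(t^r\Phi_k)\big].
\]
By \eqref{low} and \eqref{high}, its $L^1$ norm is at most $Cz^{r/2}$. Thus $g_k$ is regular. The same argument applies to $D^k\psi$, and to $b^{\eta k}(g_k-D^k\psi)$ if $0<\eta<\min(1,\gamma-1)$.

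For the last assertion we use a standard fact. If $|M^{(r)}(t)|\le A(1+|t|)^{1-\gamma-r}$ for $r=0,1$, then its inverse Fourier transform $\check M$ has $L^1$ norm at most $CA$. This follows by applying $\|\check M\|_{L^1}^2\le C\|M\|_{L^2}\|M'\|_{L^2}$ to smooth dyadic pieces of $M$. Split each of $t\Phi_k$ and $b^k(\Phi_k-\Phi_\infty)$ in two, by a smooth cutoff between $|t|=\sqrt z$ and $|t|=\frac32\sqrt z$. The fact applies with $A=C$ to the outer parts. It also applies to the inner parts after centring, which only translates the inverse transform.
\end{proof}

One consequence is that $\|(w\psi)'\|_1\le C\sqrt z$. Hence, for $z\le K$,
\begin{equation}\label{dilate}
\dtv\big(W(z),W(z)K/K'\big)\le Cz^{3/2}/K .
\end{equation}

\section{Proofs}

We carry $g_k$ over to the scale of molecule numbers by means of $G$. The main task is to show that the resulting sequences solve the forward equation of $Z$ up to an error $O(z/K)$ in every cycle, including the earliest ones.

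\subsection{The change of scale}

Assume $z\le K$ and put
\[
\Gamma(s)=K'G(s/K),\qquad F(s)=Kf(s/K),\qquad N(s)=\frac{sK}{s+K}.
\]
For $K=\infty$, read $\Gamma(s)=N(s)=s$ and $F(s)=bs$. By Lemma \ref{G},
\begin{equation}\label{Gamma}
\Gamma(z)=z,\qquad\Gamma\circ F=b\Gamma,\qquad
\frac{\Gamma'(s)}{\Gamma(s)}=\frac{\lambda(s/K)}{N(s)},\qquad|\Gamma^{(r)}|\le\frac{C\Gamma}{N^r}.
\end{equation}
For $s\ge z$ we have $\Gamma(s)\ge s\ge N(s)\ge z/2$. For $s\le2K$, both $\Gamma(s)/s$ and $\Gamma'(s)$ are bounded away from zero and equal $1+O((s+z)/K)$. Everywhere,
\[
1/N\le C(1/\Gamma+1/K),\qquad\Gamma'\le C(1+\Gamma/K),\qquad0\le\Gamma''\le C\Gamma'/K .
\]

Define $Sg(s)=\Gamma'(s)g(\Gamma(s))$. Both $S$ and $D$ preserve $\|\cdot\|_1$. We also regard $Sg$ as a row vector indexed by the integers $j\ge z$, and write $\|\cdot\|$ for the $\ell^1$ norm of such vectors. Multiplication by $P$ does not increase this norm. The last display gives
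\begin{equation}\label{round}
\int_z^\infty|(Sg)'|\,ds\le C\int_z^\infty\Big(|g'|+\frac{|g|+w|g'|}K\Big)dw .
\end{equation}
For $k\ge1$ we have $e_k\le C/(z\sigma_k)$ on $(0,zb^{k/2}]$. This proves the first bound in
\begin{equation}\label{sums}
\int_z^\infty\frac zwe_k\,dw\le Cb^{-k/2},\qquad\|Se_k\|\le C,\qquad
\Big\|\frac zNSe_k\Big\|\le C\Big(b^{-k/2}+\frac zK\Big).
\end{equation}
The other two follow by comparing sums with integrals, using \eqref{round} for $g=e_k$ and $g=ze_k/w$.

The function $e_k$ varies slowly. Always $e_k(w')\le(1+|w'-w|/\sigma_k)^2e_k(w)$. Also, if $w=\Gamma(s)/b$ with $s\ge z$, then
\begin{equation}\label{slow}
e_k(w(1+\tau))\le C\big(1+N(s)\tau^2\big)e_k(w),\qquad|\tau|\le1/2 .
\end{equation}
For $w\ge4zb^k$ this is immediate. For smaller $w$ it follows from $w^2/N(s)\le C(w+w^2/K)\le C\sigma_k^2$.

\subsection{A single cycle}

For an integer $j\ge z$ we abbreviate
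\[
x=j/K,\qquad N=N(j),\qquad u=\Gamma(j),\qquad w=u/b .
\]
The symbol $\eps(j)$ stands for a term which vanishes for $j\le K$ and has $\|\eps\|\le Ce^{-cK}$.

\begin{lemma}\label{kernel}
There are $\delta\in(0,\frac12)$ and smooth functions $J,c_0,c_1,\dots$ of $(x,\tau)\in[0,\infty)\times[-\delta,\delta]$, depending only on $v$, with the following properties. They and each of their $\tau$-derivatives are bounded, and $c\tau^2\le J\le C\tau^2$. Given $R\ge2$, put
\[
\kappa(x,N,\tau)=\sqrt Ne^{-NJ(x,\tau)}\sum_{m\le R+1}\frac{c_m(x,\tau)}{N^m},\qquad
T_{x,N}g(w)=\int_{-\delta}^\delta g(w(1+\tau))\kappa(x,N,\tau)\,d\tau .
\]
Then, for $k\ge1$, $k$-regular $g$ and $z\le K\le\infty$,
\begin{equation}\label{step}
\big((Sg)P\big)(j)=\frac{\Gamma'(j)}b\Big[T_{x,N}g(w)+O(N^{-R})e_k(w)\Big]+\eps(j).
\end{equation}
\end{lemma}

\begin{proof}
Put $a=1/(1+x)$ and $t=(j-i)/N$, so that $i=j(1-at)$. In a transition from $i$ to $j$, the frequency of successes is $a\theta$ and their probability is $a\omega$, where
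\[
\theta=\frac t{1-at},\qquad\omega=\frac v{1-a(1-a)t}.
\]
Stirling's series gives
\[
P(i,j)=\frac{e^{-NI}\,(1+\cdots)}{\sqrt{2\pi Nt(1-a\theta)}},\qquad
I=(1-at)\Big[\theta\log\frac\theta\omega+\frac{1-a\theta}a\log\frac{1-a\theta}{1-a\omega}\Big].
\]
The dots stand for an asymptotic series in $1/(Nt)$, $a/(N(1-at))$ and $a/(N(1-2at))$.

Let $t_0(x)$ be the value of $t$ at which $F(i)=j$. At this point $\theta=\omega$, $v/b\le t_0\le v$, $1-at_0\ge1/b$ and $a\omega\le v<1$. The function $I$ extends smoothly to $a=0$. Hence, on a neighbourhood of $t_0$ of fixed length, the expansion is uniform in $x$, and $I$ and the coefficients are smooth with uniformly bounded $t$-derivatives. There $I\asymp(\theta-\omega)^2\asymp(t-t_0)^2$, because $\theta-\omega=(j-F(i))/(N(1-at))$ and $1\le F'\le b$.

Define $\tau$ by $\Gamma(i)=w(1+\tau)$, that is, $1+\tau=bG(x(1-at))/G(x)$. It vanishes at $t_0$, and
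\[
\partial_t\log(1+\tau)=-\lambda\big(x(1-at)\big)\frac{1-a(1-a)t}{1-at}.
\]
So $t\mapsto\tau$ is a smooth change of variable, uniformly in $x\ge0$. For small $\delta$ we obtain $J$ and $c_m$ as stated, with
\[
P(i,j)=\frac{\lambda(x)}N\big[\kappa(x,N,\tau)+O(N^{-R-1})\big],\qquad|\tau|\le\delta .
\]

Call the set $|\tau|\le\delta$ the window. It contains $O(N)$ integers $i$, and $\Gamma'(i)\asymp\Gamma'(j)$ on it. If it contains some $i<z$, then $N\le4z$, and regularity gives $|g(\Gamma(i))|\le C_mz^{-m}e_k(\Gamma(i))$ for every $m$. Such terms may therefore be added to the sum $\sum_{i\ge z}Sg(i)P(i,j)$.

By \eqref{Gamma}, \eqref{slow} and $z\le2N$, the $r$-th derivative of $Sg(i)\kappa(x,N,\tau(i))$ in the real variable $i$ is at most
\[
CN^{(1-r)/2}e^{-cN\tau^2}\,\Gamma'(j)e_k(w)
\]
in absolute value. By the Euler--Maclaurin formula of high enough order, the sum over the window may be replaced by the integral, within the error allowed in \eqref{step}. The integral equals $\lambda(x)wN^{-1}T_{x,N}g(w)$, and $\lambda(x)w/N=\Gamma'(j)/b$.

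Outside the window only $j/2\le i\le j$ matters, and there $|j-F(i)|\ge cN(i)$ by \eqref{Gamma}. The binomial increment from $i$ has mean $vN(i)$. By Bernstein's inequality, all such transitions from $i$ together have probability at most $2e^{-cN(i)}$. For $j\le K$ they contribute at most $Cj^3e^{-cj}e_k(w)$. Their contributions to all $j>K$ sum to at most $Ce^{-cK}\|Sg\|$, and $\|Sg\|\le C$ by \eqref{sums}.
\end{proof}

Next we identify the leading coefficients. Define
\[
\LL g(w)=\tfrac12\big(\beta(w/K')w^2g\big)''-\big(\alpha(w/K')wg\big)' .
\]
By Lemma \ref{G}, $z^{-1}\LL g$ is $k$-regular whenever $g$ is.

\begin{lemma}\label{moments}
There are bounded smooth functions $a_{r,m}$ on $[0,\infty)$ such that
\begin{equation}\label{laplace}
\int_{-\delta}^\delta\tau^r\kappa(x,N,\tau)\,d\tau=\sum_{r/2\le m<R}a_{r,m}(x)N^{-m}+O(N^{-R}),\qquad r=0,1,2 .
\end{equation}
Here $a_{0,0}=1$, and $M_xg(w)=\sum_{r\le2}a_{r,1}(x)w^rg^{(r)}(w)/r!$ satisfies
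\begin{equation}\label{ident}
\frac1NM_xg(w)=\frac{\alpha_0K'}{2K}(wg)''+\frac1K\LL g(w),\qquad
\frac1uM_0g(w)=\frac{\alpha_0}2(wg)'' .
\end{equation}
\end{lemma}

\begin{proof}
The expansion \eqref{laplace} is Laplace's method, which is uniform in $x$ by the bounds on $J$ and $c_m$. Its coefficients depend only on $v$, so we may identify them by taking $z=1$ and $K\to\infty$.

Fix $\varphi,\zeta\in C_c^\infty(0,\infty)$. The function $g(w)=\varphi(w/K')/K'$ is $\lfloor\log_bK\rfloor$-regular, with constants depending on $\varphi$. We evaluate
\[
\sum_{i,j}Sg(i)P(i,j)\,\zeta\big(G(j/K)/b\big)
\]
in two ways. Riemann sums of smooth compactly supported functions are accurate to every power of $1/K$. Summing first over $i$, by \eqref{step}, Taylor's formula and \eqref{laplace}, we get
\[
\int\zeta(y)\Big[a_{0,0}(x)\varphi(y)+\frac{1+x}{Kx}M_x\varphi(y)\Big]dy+O(K^{-3/2}),\qquad x=H(by).
\]
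Summing first over $j$, by Taylor's formula about the binomial mean, we get
\[
\int\varphi(y)\Big[\zeta+\frac1K\Big(\alpha(y)y\zeta'+\tfrac12\big(\alpha_0y+\beta(y)y^2\big)\zeta''\Big)\Big]dy+O(K^{-3/2}).
\]
Since $\varphi$ and $\zeta$ are arbitrary, $a_{0,0}=1$ and
\[
\frac{1+x}xM_x\varphi(y)=\tfrac12\big((\alpha_0y+\beta y^2)\varphi\big)''-(\alpha y\varphi)' .
\]
Substituting $y=w/K'$ gives the first identity. For the second, let $x\to0$ in the coefficients of $y^r\varphi^{(r)}$ and use $x/y\to b$.
\end{proof}

Taylor's formula, \eqref{slow} and \eqref{laplace} give $T_{x,N}g(w)=g(w)+O(z/N)e_k(w)$ for $k$-regular $g$. Thus, by \eqref{step} and \eqref{sums},
\begin{equation}\label{transport}
\|(Sg)P-SDg\|\le C\big(b^{-k/2}+z/K\big).
\end{equation}
This will suffice for propagating correction terms. The main term needs the following much more precise estimate.

\begin{lemma}\label{cycle}
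For $k\ge1$, the vector $E_k=(Sg_k)P-Sg_{k+1}-K^{-1}SD\LL g_k$ satisfies
\[
\|E_k\|\le C\frac zK\Big(b^{-k/4}+\sqrt{z/K}\Big).
\]
Furthermore, $\|P(z,\cdot)-Sg_1\|\le Cz/K$.
\end{lemma}

\begin{proof}
\emph{Step 1: the linear recursion between the integers.} For all real $s\ge z$,
\begin{equation}\label{linear}
g_{k+1}(s)=b^{-1}T_{0,s}g_k(s/b)+O(s^{-R})e_{k+1}(s).
\end{equation}
At integers this is \eqref{step} with $K=\infty$. By regularity and \eqref{slow}, both $g_{k+1}(s)$ and $T_{0,s}g_k(s/b)$ have $r$-th derivative $O(s^{-r/2})e_{k+1}(s)$. Lagrange interpolation of the difference in \eqref{linear} at $2R$ consecutive integers, starting from $\lfloor s\rfloor$, proves the general case.

\emph{Step 2: comparison of the kernels.} Let $\Delta(\tau)=\kappa(x,N,\tau)-\kappa(0,u,\tau)$, and note that $N/K=x/(1+x)$. We claim that
\[
|\Delta(\tau)|\le C\frac NK\sqrt Ne^{-cN\tau^2},\qquad
\Big|\frac{a_{r,m}(x)}{N^m}-\frac{a_{r,m}(0)}{u^m}\Big|\le C\frac NKN^{-m}.
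\]
For $x\le1$ this follows from the mean value theorem, since $u/N=1+O(x)$ and $\partial_xJ=O(\tau^2)$. For $x>1$, bound the terms separately, using $u\ge N$.

Expand $g_k(w(1+\tau))$ to second order in $\tau$. The remainder is $O(z^{3/2}|\tau|^3(1+N\tau^2))e_k(w)$. Integrate against $\Delta$ and use \eqref{laplace}. The terms with $m=0$ cancel, which leaves
\[
T_{x,N}g_k(w)-T_{0,u}g_k(w)=\frac{M_xg_k(w)}N-\frac{M_0g_k(w)}u
+O\Big(\frac zK\sqrt{\frac zN}+N^{1-R}\Big)e_k(w).
\]
By \eqref{ident}, the main term is $K^{-1}\LL g_k+\frac12\alpha_0(K'/K-1)(wg_k)''$. Its second part is $O(z^2/(Kw))e_k(w)$ and is absorbed by the error. Taking $R=10$ and combining this with \eqref{step} and \eqref{linear}, we find
\begin{equation}\label{rough}
|E_k(j)|\le C\Big(\frac zK\sqrt{\frac zN}+N^{-9}\Big)Se_{k+1}(j)+|\eps(j)| .
\end{equation}

\emph{Step 3: removal of $N^{-9}$.} If $K\le j^8$, then $N^{-9}\le C/(NK)$, and this term may be dropped.

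For $K>j^8$, fix $j,k,z$ and regard $E_k(j)$ as a function $E(q)$ of $q=1/K\in[0,q_0]$, where $q_0=j^{-8}$. It is smooth, since $\Gamma(s)=s\bar G(qs)/\bar G(qz)$ with $\bar G(x)=G(x)/x$. Also $E(0)=0$, because the $g_k$ solve the Galton--Watson forward equation exactly at the integers. On this interval $\Gamma(j)=j+O(1)$, so $Se_{k+1}(j)\asymp e_{k+1}(j)$.

A crude bound on $E''$ will do. The sum over $i$ in $(Sg_k)P$ has at most $j$ terms, and $\LL$ costs a factor $Cz\le Cj$. All arguments of $g_k$ and $g_{k+1}$ lie in $[z/2,Cj]$, where these functions and their derivatives are $O(j^2)e_{k+1}(j)$. Each differentiation in $q$ costs at most a factor $Cj^2$, since the success probabilities lie in $[v/2,v]$. Hence $|E''|\le Cj^7e_{k+1}(j)$. Using \eqref{rough} at $q_0$, where $\eps(j)=0$, we get
\[
\frac{|E(q)|}q\le\frac{|E(q_0)|}{q_0}+q_0\sup|E''|\le C\Big(z\sqrt{z/j}+1/j\Big)e_{k+1}(j).
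\]
So \eqref{rough} holds without the term $N^{-9}$ in this case too. Summing over $j$, by the Cauchy--Schwarz inequality and \eqref{sums}, proves the bound on $\|E_k\|$.

\emph{Step 4: the first cycle.} For $p\in[v/2,v]$ let $\varphi_p(s)=e^{-\ii ps}(1-p+pe^{\ii s})$, and let $\varrho_p$ have Fourier transform $\chi(t/\sqrt z)\varphi_p(t/\sqrt z)^z$. On the support of $\chi$ we have $|\varphi_p(s)|\le e^{-cs^2}$. Also $\varphi_p(0)=1$ and $\varphi_p'(0)=0$ for all $p$. As in \eqref{low}, it follows that $\varrho_p(\xi)$, $\partial_\xi\varrho_p(\xi)$ and $\partial_p\varrho_p(\xi)$ are $O((1+|\xi|)^{-4})$.

Take $p=vK/(K+z)$ and $\xi=(j-F(z))/\sqrt z$. Since $\Gamma(F(z))=bz$,
\[
P(z,j)=z^{-1/2}\varrho_p(\xi),\qquad Sg_1(j)=z^{-1/2}\Gamma'(j)\varrho_v\big(\Gamma'(s)\xi\big)
\]
for some $s$ between $j$ and $F(z)$. For $j\le2K$, both values of $\Gamma'$ are bounded away from zero and equal $1+O((1+|\xi|)z/K)$. Also $v-p\le z/K$. The difference is therefore at most $C(z/K)z^{-1/2}(1+|\xi|)^{-2}$, which sums to $O(z/K)$.

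For $j>2K$ we have $P(z,j)=0$ and $(\Gamma(j)-bz)/\sigma_1\ge c\sqrt K$. Regularity gives $|Sg_1(j)|\le CK^{-1}Se_1(j)$, and \eqref{sums} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{expansion}}

Let $\nu_n$ be the law of $Z_n$. Telescoping gives
\[
\nu_n-Sg_n=\big(P(z,\cdot)-Sg_1\big)P^{n-1}+\sum_{k=1}^{n-1}\big(K^{-1}SD\LL g_k+E_k\big)P^{n-1-k}.
\]
Repeated use of \eqref{transport} shows that
\[
\big\|(SD\LL g_k)P^{n-1-k}-SD^{n-k}\LL g_k\big\|\le Cz\big(b^{-k/2}+nz/K\big).
\]
Put $Q=\sum_{k=1}^{n-1}D^{n-k}\LL g_k$ and $\mathcal E=b^{-n}+z/K+(nz/K)^2$. Since $n(z/K)^{3/2}\le\mathcal E$, Lemma \ref{cycle} yields
\begin{equation}\label{lattice}
\|\nu_n-Sg_n-K^{-1}SQ\|\le C\mathcal E .
\end{equation}

We now pass from vectors to densities. Associate with a vector the step function which equals its $j$-th entry on $(j-1,j]$, $j\ge z$, and vanishes elsewhere. For $\nu_n$ this is the density $SD^n\pi_n$ of $Z_n-U$. For $n$-regular $g$, the step function of $Sg$ differs from the function $Sg$, in $L^1$, by at most
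\[
|Sg(z)|+\int_0^z|g|+\int_z^\infty|(Sg)'|\le C\Big(b^{-n}+\frac zK+\int_z^\infty|g'|\Big),
\]
by \eqref{round}. For $g=g_n$ the last integral is $O(b^{-n})$, by Lemma \ref{GW}. For the $n$-regular function $g=Q/(nz)$ it is $O(b^{-n/2})$, by \eqref{sums}, and $b^{-n/2}nz/K\le\mathcal E$. Hence \eqref{lattice} gives
\[
\|D^n\pi_n-g_n-K^{-1}Q\|_1\le C\mathcal E .
\]
By Lemma \ref{GW}, replacing every $g_k$ by $D^k\psi$ costs at most $Cb^{-n}+C(z/K)\sum_kb^{-\eta k}$. Adding a term with $k=0$ to $Q$ costs $Cz/K$. Since $\sum_{k=0}^{n-1}D^{-k}\LL D^k\psi=\Psi_n$, the expansion follows.

The function $\Psi_n/(nz)$ is $0$-regular, so $\|\Psi_n\|_1\le Cnz$. For the lower bound take $\zeta(w)=(w-z)_+^2/z$. By Lemma \ref{G}, $A_n\ge0$ and $B_n\ge cn$. Therefore
\[
\int\zeta\Psi_n=\int\big(\tfrac12B_nw^2\zeta''+A_nw\zeta'\big)\psi\ge cnz\,\P(W(z)>z).
\]
The last probability is positive for each $z$ and tends to $1/2$, so it is bounded below. Regularity gives $\int\zeta^2|\Psi_n|\le Cnz$. The Cauchy--Schwarz inequality now gives $\|\Psi_n\|_1\ge cnz$. \qed

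\subsection{Proof of Theorem \ref{main}}

Total variation is invariant under bijections, so $d_n=\frac12\|\pi_n-\psi\|_1$. The upper bound is trivial if $n=0$ or $nz\ge K$, and otherwise it follows from Theorem \ref{expansion}.

Suppose that the lower bound fails. Then there is a sequence of parameters with
\[
K/z\to\infty,\qquad zb^n\ge\rho K,\qquad d_n=o\big(\min(1,nz/K)\big),\qquad nz/K\to\theta\in[0,\infty].
\]
Along it $n\to\infty$. If $\theta=0$, then $\mathcal E=o(nz/K)$, and Theorem \ref{expansion} gives a contradiction.

Let $\theta>0$, so that $d_n\to0$. We show that the late cycles add noise which $X_n^*$ lacks. The map $s\mapsto H(e^s)$ is Lipschitz, because $G/G'$ is bounded. Hence $\sqrt z\,(X_n^*-f_n(z/K))$ is bounded in absolute value by $C\sqrt z\,|\log(W(z)/z)|$ and is tight. Pass to a subsequence along which it converges in law to some $\Xi$.

Put $m=\lfloor\sqrt{K/z}\rfloor=o(n)$ and $x_k=f_{k-m}(X_m)$ for $k\ge m$. The upper bound gives $d_m\to0$, and so $X_m\to\infty$ in probability. The iterates of $f$ are uniformly Lipschitz on $[1,\infty)$, and $f_{n-m}(X_m^*)=X_n^*$. Thus $\sqrt z\,(x_n-f_n(z/K))$ also converges in law to $\Xi$.

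The martingale $\Sigma_k=\sum_{l=m+1}^k(X_l-f(X_{l-1}))$ has increments with conditional variances $V(X_{l-1})/K\le1/K$ and conditional fourth moments $O(K^{-2})$. By the H\'ajek--R\'enyi inequality, $\sup_{k>m}|\Sigma_k|/(k-m)\to0$ in probability. So, with probability tending to one, both $X_k$ and $x_k$ are at least $X_m+v(k-m)/4$ for all $k\ge m$. In the identity
\[
X_k-x_k=\Sigma_k+\sum_{l=m}^{k-1}\frac{v\,(X_l-x_l)}{(1+X_l)(1+x_l)}
\]
the coefficients of $X_l-x_l$ thus have sum $o_\P(1)$. Doob's inequality gives $X_n-x_n=\Sigma_n+o_\P(\sqrt{n/K})$.

Since $X_l$ is nondecreasing, $V(X_l)\to v$ in probability, uniformly in $l\ge m$. By the martingale central limit theorem, applied conditionally on $X_m$, the variable $\Sigma_n\sqrt{K/(vn)}$ is asymptotically standard normal and independent of $X_m$. If $\theta<\infty$, then $\sqrt z\,(\tilde X_n-f_n(z/K))$ converges in law to $\Xi+\sqrt{v\theta}\,\NN$, with independent summands. This law differs from that of $\Xi$, as the characteristic functions show near zero. If $\theta=\infty$, the sequence is not tight. Both cases contradict $d_n\to0$. \qed

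\subsection{Proof of Corollary \ref{fixed}}\label{seccor}

Here constants may depend on $z$ and on the bound for $|n-\log_bK|$. By Lemma \ref{G}, $(y\partial_y)^r(\alpha-\alpha_0)$ and $(y\partial_y)^r(\beta-\beta_0)$ are $O(y)$. Since $\sum_{k<n}b^k/K'\le C$, it follows that $\|\Psi_n-n\Theta'\|_1\le C$. Theorem \ref{expansion} then gives $\Theta'\not\equiv0$ and
\[
\Big\|\pi_n-\psi-\frac{\log_bK}K\Theta'\Big\|_1=O(1/K).
\]
Replacing $K'$ by $K$ is a dilation by $1+O(1/K)$, which changes the regular functions $\psi$ and $\Theta'$ by $O(1/K)$ in $L^1$. This proves the first assertion. By integration, it also proves the second with $\tilde X_n$ in place of $X_n$.

Finally, $|X_n-\tilde X_n|\le1/K$, which corresponds to a shift $O((1+w)/K)$ in $w$. Since $(1+w)(\psi+|\Theta'|)$ is bounded, this changes the distribution function by $O(1/K)$. \qed

\subsection{Proof of Theorem \ref{one}}

Now $b=2$, and \eqref{Gamma} and the estimates for $\Gamma$ following it remain valid. With independent uniform variables $U_k$, consider the Markov chain
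\[
\Lambda_k=\log\frac{\Gamma(Z_k-U_k)}{z2^k}.
\]
We must show that $\dtv(\Lambda_n,\NN\sqrt{\ell/(4K)})\to0$. Put $L=\ell^{1/4}$, and let $m$ be the least $k\ge0$ with $z2^k\ge L\sqrt K$. Since $\ell\le\log_2(K/z)\le2\ell$, we have $n-m\sim\ell$.

The cycles before $m$ contribute little. Indeed, $\E(2Z_k-Z_{k+1})\le(z2^k)^2/K$, so for $m\ge1$
\[
0\le\E(z2^m-Z_m)\le\sum_{k<m}2^{m-k-1}\frac{(z2^k)^2}K\le2L^2 .
\]
As $Z_m\le z2^m\le2L\sqrt K$, this gives $\Lambda_m=O_\P(L/\sqrt K)$. For $m=0$ the same holds, because $|\Lambda_0|\le C/z$.

Let $m\le k<n$, and condition on a value $s=Z_k-U_k$ with $|\Lambda_k|\le K^{-1/4}$. Put
\[
\sigma=\sqrt{KV(s/K)}=N(s)/\sqrt K\asymp\min(z2^k,K)/\sqrt K .
\]
A binomial law is within $C$ divided by its standard deviation, in total variation, of the normal law with the same mean and variance rounded to the nearest integer \cite[Chapter 7]{CGS}. Bounded shifts and the rounding cost a further $C/\sigma$. So $Z_{k+1}-U_{k+1}$ is within $C/\sigma$ of $F(s)+\sigma\NN$.

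By \eqref{Gamma}, on $|\xi|\le K^{1/4}$ the derivative of $\xi\mapsto\log\Gamma(F(s)+\sigma\xi)$ equals its value at zero times $1+O(|\xi|/\sqrt K)$. By the change of variables formula, linearising this map costs $O(K^{-1/2})$ in total variation. Its value at zero is $\log(2\Gamma(s))$. Its squared slope there is $\beta(y_ke^{\Lambda_k})/K$, where $y_k=2^kG(z/K)$. By Lemma \ref{G}, $\log\beta$ is Lipschitz in $\log y$. Hence the conditional law of $\Lambda_{k+1}-\Lambda_k$ is within $C(1/\sigma+K^{-1/4})$ of the centred normal law with variance $\beta(y_k)/K$.

These errors sum to $O(1/L+nK^{-1/4})=o(1)$. The random walk started from $\Lambda_m$ with these independent normal increments stays in $[-K^{-1/4},K^{-1/4}]$ up to time $n$, with probability tending to one. Coupling step by step, we can therefore make it agree with $\Lambda$ up to time $n$, with probability tending to one.

Finally, $y_k\to0$ uniformly outside a set of $o(\ell)$ indices, and $\beta_0=1/4$. So the total variance of the increments is $(1+o(1))\ell/(4K)$. The starting point is independent of them and is $o_\P(\sqrt{\ell/K})$, so it is negligible in total variation. \qed

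\section{Consequences for actual observations}

Fix a detection level $\rho>0$. The most an experimenter could hope to see is the exact count in every cycle in which that level has been reached,
\[
\mathcal O=\big(Z_n\mathbf 1_{\{Z_n\ge\rho K\}}\big)_{n\ge0}.
\]
Suppose that $v$ and $K$ are known, and put $W^*=W(z)K/K'$. By the \emph{testing error} for two initial numbers we mean the least possible sum of the two error probabilities of a test based on $\mathcal O$.

\begin{corollary}\label{obs}
{\rm(i)} Let $v<1$, $K\ge2$ and $\bar z\ge1$. There are two Markov kernels, not depending on $z$, which turn $W^*$ into $\mathcal O$ and $\mathcal O$ into $W^*$, with total variation error at most $C(v,\rho)\,\bar z\log K/K$ for every $z\le\bar z$. In particular, the testing error for fixed $z\ne z'$ is
\[
\int_0^\infty\min(\psi_z,\psi_{z'})\,dw+O(K^{-1}\log K).
\]
{\rm(ii)} Let $v=1$ and $K/z\to\infty$. The testing error for $z$ and $z+1$ is
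\[
\P\big(|\NN|>z^{-1}\sqrt{K/\ell}\,\big)+o(1).
\]
It tends to zero if and only if $z=o(\sqrt{K/\log K})$.
\end{corollary}

\begin{proof}
(i) Constants may now depend on $\rho$, and we may assume that $\bar z\log K/K$ is small. Let $m$ be the largest integer with $b^m\le cK/(\bar z\log K)$. The process $Z$ is stochastically dominated by $Y$, and $\E e^W<\infty$ because the offspring law is bounded. For small $c$, therefore,
\[
\P(Z_m\ge\rho K)\le(\E e^W)^{z}e^{-\rho Kb^{-m}}\le1/K .
\]
Given $W^*$, record zeros before cycle $m$, start the chain at that cycle from $\lceil KH(b^mW^*/K)\rceil$, and record it as in $\mathcal O$. This reproduces $\mathcal O$ with error at most $d_m+1/K$.

Conversely, take $n=2\lceil\log_bK\rceil$. Since $W^*\ge W(z)$ and $W$ has a bounded density, $\P(X_n<\rho)\le d_n+C/K$. Outside this event, $Kb^{-n}G(\tilde X_n)$ can be computed from $\mathcal O$ and $U$, and its law is within $d_n$ of that of $W^*$. Theorem \ref{main} bounds $d_m$ and $d_n$ as required.

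The testing error is one minus the total variation distance between the two laws of $\mathcal O$. So the last claim follows from \eqref{dilate}.

(ii) Put $n_\pm=\lfloor\log_2(K/z)\pm\sqrt\ell\rfloor$. For both initial numbers, $Z_{n_-}<\rho K\le Z_{n_+}$ with probability tending to one, by Theorem \ref{one}. By the Markov property, the distance between the two laws of $\mathcal O$ lies, up to $o(1)$, between the corresponding distances for $\tilde X_{n_+}$ and for $\tilde X_{n_-}$.

By Theorem \ref{one}, each of these is, up to $o(1)$, the distance between two normal laws of variance $\ell/(4K)$, whose means differ by
\[
\log\frac{G((z+1)/K)}{G(z/K)}\sim\log(1+1/z).
\]
This gives the formula when $z\to\infty$. For bounded $z$, both the testing error and the stated probability tend to zero. Finally, $z^2\ell/K\to0$ exactly when $z=o(\sqrt{K/\log K})$.
\end{proof}

The recentring by $K'$ matters for large initial numbers. Let $v<1$, $z=o(K)$ and $n=\log_b(K/z)+O(1)$, so that $d_n\to0$. Replacing $K'$ by $K$ shifts the mean of $W(z)$ by about $z^2/(bK)$, while its standard deviation is of order $\sqrt z$. By \eqref{dilate} and the central limit theorem, the original approximation $H(b^nW(z)/K)$ is therefore valid in total variation exactly when $z=o(K^{2/3})$. The approximation $X_n^*$ is valid for all $z=o(K)$.

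\end{document}
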